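\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}
\title{Characters of Solvable Groups with Few Classes of Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible character of a finite solvable group that vanishes on at most $k$ conjugacy classes has prime degree or degree bounded in terms of $k$. This extends Burnside's theorem on zeros to every $k$, with no primitivity hypothesis. We also prove that a solvable transitive group with at most $k$ classes of derangements has prime power degree or bounded degree.
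\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Burnside, every non-linear irreducible character of a finite group has a zero. Characters with exactly one class of zeros were studied in \cite{Zhm79,DB07,Qia07,BT15}, and Madanha \cite{Mad} classified the faithful primitive ones for non-solvable groups. He deduced that, if $^{2}\mathrm{B}_2(8)$ is not a composition factor, then a primitive character whose degree is divisible by two distinct primes vanishes on at least two classes, and he asked whether primitivity is needed. These results concern the first case of the following problem.

\begin{problem}\label{prob}
Given $k$, determine, up to finitely many exceptions, the degrees of the irreducible characters that vanish on at most $k$ conjugacy classes.
\end{problem}

For general $k$, the closest earlier work is that of Moret\'o and Sangroniz \cite{MS04}, who treated $p$-groups and groups all of whose irreducible characters have few classes of zeros. The difficulty with a single imprimitive character is that zeros need not survive induction from a subgroup. We solve Problem \ref{prob} for solvable groups:

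\begin{theorem}\label{main}
There is a function $F$ with the following property. If $G$ is a finite solvable group and $\chi\in\Irr(G)$ vanishes on at most $k$ conjugacy classes, then one of the following holds:
\begin{itemize}
\item[(1)] $\chi(1)\leq F(k)$;
\item[(2)] $\chi(1)$ is a prime $p$, and some quotient of $G$ is a Frobenius group with kernel of order $p$ and complement of order at least $(p-1)/k$.
\end{itemize}
\end{theorem}

Case (2) occurs with $k=1$ for every odd prime $p$. Extend the group of diagonal sign matrices of degree $p$ and determinant $1$ by the permutation matrices of $\AGL_1(p)$. The trace is an irreducible character. It is odd except on the elements lying over non-trivial translations, and these form one class.

We obtain the following extension of Burnside's theorem.

\begin{corollary}
For irreducible characters of finite solvable groups, the number of classes of zeros tends to infinity as the degree tends to infinity through composite numbers. In particular, it bounds the number of prime factors of the degree, counted with multiplicity.
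\end{corollary}

The zeros of a permutation character are the derangements. Transitive groups with one class of derangements were classified by Burness and Tong-Viet \cite{BT15} and Guralnick \cite{Gur16}. Our proof also gives:

\begin{theorem}\label{perm}
A finite solvable transitive permutation group with at most $k$ classes of derangements has prime power degree or degree bounded in terms of $k$.
\end{theorem}

The groups $\AGL_1(q)$ show that all prime powers occur. To treat both theorems together, we say that \eqref{star} holds for a character $\chi$ of $G$ if
\begin{equation}\label{star}\tag{$\star$}
\parbox{0.8\textwidth}{\emph{$\chi$ is irreducible or is the character of a transitive action, and $\chi$ vanishes on at most $k$ conjugacy classes.}}
\end{equation}
The main step holds for all finite groups.

\begin{theorem}\label{cent}
Suppose that \eqref{star} holds for a character $\chi$ of a finite group $G$. Then $\chi(1)$ is bounded in terms of $k$ and $m$ in each of the following cases:
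\begin{itemize}
\item[(a)] $G$ has an element $g$ of prime power order with $|C_G(g)|\leq m$;
\item[(b)] $\chi$ is induced from a proper subgroup of index at most $m$.
\end{itemize}
\end{theorem}

Its proof rests on Proposition \ref{pgroups}, a case of the covering problem for $p$-groups that underlies Isbell's conjecture \cite{Isb60}. We do not estimate $F$, and we do not solve Problem \ref{prob} for all finite groups. There the answer must include all prime powers $q\geq5$, since the Steinberg character of $\mathrm{PGL}_2(q)$ has one class of zeros \cite{Mad}.

\section{Preliminaries}

All groups are finite. We use the following published results. Parts (c) and (e) depend on the classification of finite simple groups and are not needed for solvable groups.

\begin{theorem}\label{known}
\leavevmode
\begin{itemize}
\item[(a)] \cite{Kre63} A Lie ring with a fixed-point-free automorphism of order $n$ is solvable, of derived length bounded in terms of $n$.
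\item[(b)] \cite{Sha93} An $r$-group with an automorphism of $r$-power order $n$ having $m$ fixed points has derived length bounded in terms of $r$, $n$ and $m$.
\item[(c)] \cite{Har92} A group with an automorphism of order $n$ having $m$ fixed points has a solvable normal subgroup of index bounded in terms of $n$ and $m$.
\item[(d)] \cite{HT87} If a solvable group has an automorphism of prime power order $r^a$ with $m$ fixed points, then its $a$-th Fitting subgroup has index bounded in terms of $r^a$ and $m$.
\item[(e)] \cite{FKS81} A transitive group of degree greater than $1$ has a derangement of prime power order.
\item[(f)] \cite[\S\S1--3]{MW93} A solvable subgroup of $\mathrm{S}_t$ has order less than $3^t$. If $|W|$ is large enough, a solvable primitive subgroup of $\GL(W)$ either lies in $\GaL_1(|W|)$ or has order at most $|W|^{2/3}$.
\end{itemize}
\end{theorem}

We also use \emph{Landau's lemma}: if a fixed rational number is a sum of at most $k$ reciprocals of positive integers, then these integers are bounded. Thus the class number bounds the order of a group. Likewise, if a union of cosets of a normal subgroup of bounded index consists of boundedly many classes, then its elements have bounded centralizers.

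Let $\chi$ be irreducible or the character of a transitive action, and let $N\trianglelefteq G$. The \emph{components} of $\chi_N$ are its irreducible constituents in the first case, and the characters of the $N$-orbits in the second. They are $G$-conjugate. Let $d(N)$ be their number, counted with multiplicity. Then $d(G)=1$ and $d(1)=\chi(1)$.

\begin{lemma}\label{cover}
Let $L\leq N$ be normal subgroups of $G$ with $N/L$ nilpotent, and let $\theta$ be a component of $\chi_N$.
\begin{itemize}
\item[(a)] $\theta$ is induced from a subgroup $S\geq L$ with $|N:S|=d(L)/d(N)$. Hence there are $d(N)$ conjugates of $S$ in $G$ whose $N$-conjugates contain every $x\in N$ with $\chi(x)\neq0$.
\item[(b)] If $d(L)>d(N)$, then $d(N'L)>d(N)$, and $\lambda\theta=\theta$ for some non-trivial linear character $\lambda$ of $N/L$.
\end{itemize}
\end{lemma}
\begin{proof}
For irreducible $\chi$, part (a) follows from \cite[Theorem 6.22]{Isa76}. For an action, let $S$ be the product of $L$ and a point stabilizer in $N$. In (b), $S$ lies in a normal subgroup of prime index in $N$, and $\theta$ is induced from that subgroup.
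\end{proof}

\begin{lemma}\label{coset}
Suppose that $d(N)=1$. Let $g\in G$, and let $\lambda$ be a $g$-invariant linear character of $N$ with $\lambda\chi_N=\chi_N$. Then $\{x\in gN:\chi(x)\neq0\}$ is non-empty and lies in one coset of $\ker\lambda$.
\end{lemma}
\begin{proof}
We may assume that $G=N\langle g\rangle$, so that $\lambda$ extends to a linear character $\hat\lambda$ of $G$. If $\chi$ is irreducible, then $|\chi|^2$ has mean $1$ on $gN$, and Gallagher's theorem gives $\hat\lambda\chi=\mu\chi$ with $\mu\in\Irr(G/N)$. So $\hat\lambda$ is constant on the set in question. For an action, $N$ is transitive and $\lambda$ is trivial on point stabilizers in $N$. Thus $gN$ meets every point stabilizer, and $\hat\lambda$ is again constant on the set.
\end{proof}

\begin{lemma}\label{dense}
Fix $c$, and let $X\leq\GL(V)$ be solvable and irreducible over a prime field, with an orbit of size at least $|V|/c$. If $|V|$ is large enough, then $V=\F_u^{\,t}$ and $X\leq\GaL_1(u)\wr\mathrm{S}_t$, where $u\to\infty$ as $|V|\to\infty$. For $B=(\F_u^\times)^t$ we have
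\[
|X:X\cap B|\leq(3\log_2u)^t,\qquad |B:X\cap B|\leq c(3\log_2u)^t.
\]
\end{lemma}
\begin{proof}
Write $V=W^t$, where the summands are permuted by $X$ and the stabilizer of $W$ induces a primitive group $X_1$. Put $u=|W|$. The number of non-zero coordinates is constant on orbits and is binomially distributed on $V$. It takes some value with probability at least $1/c$, so its variance $t(u-1)/u^2$ is bounded. Hence $u\to\infty$. Now $u^t/c\leq|X|\leq(3|X_1|)^t$, so $X_1\leq\GaL_1(u)$ by Theorem \ref{known}(f). The inequalities follow.
\end{proof}

\begin{lemma}\label{singer}
Let $q=p^f$, and let $A\leq\F_q^\times$ have index at most $kf$. Regard $V=\F_q$ as an $\F_pA$-module.
\begin{itemize}
\item[(a)] If $f\geq2$ and $q$ is large in terms of $k$, then $A$ has an element of prime power order dividing no $p^i-1$ with $0<i<f$. If $f\geq3$, this order can be taken to be a prime greater than $f$.
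\item[(b)] If $A_0\leq A$ fixes a non-zero linear form on $V^{\otimes c}$, then $|A_0|\leq cq^{1-1/c}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $f=2$, then $|A|>p-1$. If $f\geq3$, the part of $q-1$ composed of Zsigmondy primes is at least $\Phi_f(p)/f>kf$, so one of these primes divides $|A|$.

(b) The eigenvalues of $a\in A$ on $V$ are the $a^{p^i}$. So $|A_0|$ divides some $p^{i_1}+\dots+p^{i_c}$. Shifting the exponents simultaneously modulo $f$, we may assume that they lie between $0$ and $f-f/c$.
\end{proof}

\begin{lemma}\label{fixed}
Given $p$, $c$ and $s$, there is $f_0$ with the following property. Let $Q$ be a $p$-group of class and exponent at most $c$, and let $\rho$ map $Q$ onto an elementary abelian group of rank at least $f_0$. Let $U\neq0$ be a $Q$-module over an algebraically closed field of characteristic not $p$. Then some non-zero vector is fixed by a subgroup whose image under $\rho$ has rank at least $s$.
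\end{lemma}
\begin{proof}
Let $D_j(Q)$ be the Zassenhaus series, whose factors form a restricted Lie algebra \cite[Chapters 11, 12]{DDMS}. It has length at most $c^2$. We use induction on $j$, assuming that $D_{j+1}(Q)$ acts trivially on $U$. The case $j=0$ is clear.

For $j\geq1$, the group $D_j(Q)$ acts centrally, and we replace $U$ by one of its weight spaces. The weight corresponds to a linear form $\psi$ on $D_j(Q)/D_{j+1}(Q)$. Let $Q_1=\langle y_1,\dots,y_{s'}\rangle$, where $s'$ is the rank needed for $j-1$. Then $D_j(Q_1)$ acts trivially if $\psi$ kills all $[y_{i_1},\dots,y_{i_a}]^{p^h}$ with $ap^h=j$.

These are boundedly many polynomial equations of degree $j$ in the coordinates of the $y_i$ in $Q/\Phi(Q)$. Each of them holds if a variable occurring in it is zero. So, if $f_0$ is large, the Chevalley--Warning theorem lets us choose $y_1,y_2,\dots$ in turn, satisfying the equations and with linearly independent images under $\rho$. Now apply induction to $Q_1$.
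\end{proof}

\section{$p$-groups with a fixed-point-free automorphism}

In this section we prove the following result. No bound on the derived length is assumed or used.

\begin{proposition}\label{pgroups}
Let $n$ be a power of a prime $r$, and let $P$ be a $p$-group with an automorphism $\varphi$ such that $\varphi^n=1$ and $C_P(\varphi)=1$. Let $S\leq P$ and $b\geq2$. Suppose that, in every term $N$ of the derived series and of the lower central series of $P$, at least $|N|/b$ elements lie in conjugates of $S$. Then $|P:S|$ is bounded in terms of $p$, $n$ and $b$.
\end{proposition}

\begin{proof}
We use induction on $n$. We may assume that $P\neq1$, so that $n>1$ and $r\neq p$. Write $\gamma_i=\gamma_i(P)$, and put $e(N)=\log_p|P:NS|$ for $N\trianglelefteq P$. All constants depend only on $p$, $n$ and $b$.

\step{1} \emph{There is a non-decreasing positive integer function $w$, with $w(m)=o(m)$, such that for all $t,m\geq1$}
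\begin{equation}\label{window}
e(\gamma_m)\leq w(m),\qquad e(\gamma_{t+m})-e(\gamma_t)\leq w(m).
\end{equation}

Let $N$ be as in the hypothesis, let $M\trianglelefteq P$, and put $D=[N,M]$. The mean number of fixed points of an element of $N$ on $P/DS$ is $p^{e(N)}$. An element of $N$ that fixes a point fixes its whole $M$-orbit, which has size $p^{e(D)-e(M)}$. With $c=\log_pb$, the hypothesis therefore gives
\begin{equation}\label{subadd}
e([N,M])\leq e(N)+e(M)+c.
\end{equation}
In particular, $e(P^{(i)})+c\leq2^ic$.

Apply Theorem \ref{known}(a) to the Lie ring of a $\varphi$-invariant subgroup $H$. We get $a=a(n)\geq1$ such that $H^{(a)}\leq\gamma_{2^a+1}(H)$. By iteration, $P^{(ja)}\leq\gamma_m$ whenever $m\leq(2^a+1)^j$. Let $w(m)=\lceil2^{ja}c\rceil$ for the least such $j$. Then $w(m)=o(m)$ and $e(\gamma_m)+c\leq w(m)$. The second part of \eqref{window} follows from \eqref{subadd}, since $[\gamma_m,\gamma_t]\leq\gamma_{t+m}$.

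\step{2} Put $z=\varphi^{n/r}$ and $Q=[P,z]$. The hypothesis passes to $P/Q$, so $|P:QS|\leq h$ for a constant $h$, by induction. Fix $\ell$ with $hw(\ell+1)\leq\ell$. For $t>2\ell$, let $Z_t=[\gamma_{t-\ell},z]$, and let $Y_t$ be its normal closure in $P$. We claim that
\begin{equation}\label{units}
\gamma_t\leq Y_t\gamma_{t+1}S.
\end{equation}

The abelian group $B=\gamma_{t-\ell}/Y_t\gamma_{t+1}$ is centralized by $z$, hence by $Q$. The image of $S\cap\gamma_{t-\ell}$ in $B$ has index at most $p^{w(\ell+1)}$ and is normalized by $QS$. So its $P$-conjugates meet in a subgroup of index at most $p^\ell$. This subgroup contains $[B,P,\dots,P]$, with $\ell$ copies of $P$, which is the image of $\gamma_t$. This proves \eqref{units}. Note that \eqref{window} and \eqref{units} also hold for all $S^{\varphi^j}$ and their conjugates.

\step{3} Let $\K=\overline{\F}_p$. For $N\trianglelefteq P$, let $I(N)$ be the ideal of $\K P$ generated by the $x-1$ with $x\in N$, and put $I=I(P)$. For a module $W$, let $\len(W)$ be the least $m$ with $I^mW=0$. We claim:

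\emph{If $|P:S|$ is large enough, there is a $\K[P\langle\varphi\rangle]$-module $V$, with $\len(V)$ as large as we please and $C_V(\varphi)=0$, that embeds as a $P$-module in $\bigoplus_{j<n}\Fun(P/S^{\varphi^j},\K)$.}

Call $t$ a \emph{jump} if $\gamma_tS\neq\gamma_{t+1}S$. By \eqref{window}, there are at most $w(m)$ jumps below $m$, and there is a large jump if $|P:S|$ is large. Hence there are a jump $t$ and a large $s<t$ with $\gamma_{t-s}S=\gamma_tS$.

Choose a non-trivial homomorphism $\varepsilon\colon\gamma_tS\to\F_p$ that kills $\gamma_{t+1}S$. Sending $x$ to the function $yS\mapsto\varepsilon(y^{-1}xy)$ gives a $P$-homomorphism $\gamma_{t-s}\to\Fun(P/S,\F_p)$. It is non-zero on $\gamma_t$, so its image has length greater than $s$. Take the sum of this map and its $\varphi$-conjugates, factor out the kernel, and extend scalars. By coprime action, $\varphi$ has no fixed points on the resulting module $V$.

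\step{4} \emph{Fix $\nu$. If $\len(V)$ is large enough, there are $t_1,\dots,t_\nu>2\ell$ and a $\varphi$-invariant submodule $U$ of $V$ such that the modules $W_0=U$ and $W_i=I(Y_{t_i})W_{i-1}$ satisfy}
\begin{equation}\label{tower}
\gamma_{t_i+1}\text{ acts trivially on }W_{i-1}\quad(1\leq i\leq\nu),\qquad W_\nu\neq0.
\end{equation}

Let $W\leq V$ be a submodule on which $\gamma_{t+1}$ acts trivially. It consists of functions constant on $\gamma_{t+1}$-orbits, so $\len(W)\leq p^{w(t+1)}$. Moreover $\gamma_t$ acts trivially on $W$ if $t$ is not a jump. By \eqref{units}, it also does so if $t>2\ell$ and $Y_t$ acts trivially.

For $N\trianglelefteq P$, the ideals $I\,I(N)$ and $I(N)I$ agree modulo $I([N,P])$. As $Y_t\leq\gamma_{t-\ell}$, it follows that for $t>2\ell$ and $m\geq0$
\begin{equation}\label{commute}
I^{m+\ell}I(Y_t)W\subseteq I(Y_t)I^mW,\qquad I(Y_t)I^{m+\ell}W\subseteq I^mI(Y_t)W.
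\end{equation}

Suppose that $t_1,\dots,t_i$ and $U$ satisfy the first condition of \eqref{tower}. Put $J=I(Y_{t_i})\cdots I(Y_{t_1})$ and $m_0=\len(JU)$. Given $m$, we show that if $m_0$ is large enough, then we can choose $t_{i+1}$ and shrink $U$ so that $\len(W_{i+1})>m$. Starting from $i=0$ and $U=V$, this proves the step.

By iteration, \eqref{commute} holds for every submodule of $U$, with $J$ and $i\ell$ in place of $I(Y_t)$ and $\ell$. Consider the $\varphi$-invariant submodules
\[
U_t=\{u\in U:\gamma_{t+1}\text{ acts trivially on }Ju\}.
\]
Then $U_{m_0-1}=U$, and $U_t=U_{t-1}$ unless $t$ is a jump. If $\len(I(Y_t)JU_t)>m$ for some $t>2\ell$, take $t_{i+1}=t$ and replace $U$ by $U_t$.

Otherwise put $m'=m+(i+1)\ell$. For each $t>2\ell$, \eqref{commute} shows that $Y_t$ acts trivially on $JI^{m'}U_t$. Hence so does $\gamma_t$, and $I^{m'}U_t\subseteq U_{t-1}$. Therefore $I^{m'w(m_0)}U\subseteq U_{2\ell}$, and
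\[
m_0\leq m'w(m_0)+i\ell+p^{w(2\ell+1)}.
\]
This is false for large $m_0$.

\step{5} Put $D=2^{\ell+1}w(\ell+1)$ and $\nu=2nD$. We derive a contradiction from \eqref{tower}. Let $E_i$ be the augmentation ideal of $\K Y_{t_i}$. There are $a_i\in E_i$ and $u\in U$ with $a_\nu\cdots a_1u\neq0$.

We have $[Y_{t_i},Y_{t_j}]\leq\gamma_{t_i+1}$ for all $i,j$, since $t_j>2\ell$. So $\K Y_{t_i}$ and $\K Y_{t_j}$ commute on $W_{i-1}$. Applying this for $i=1,2,\dots$ in turn, we see that every product $a_\nu\cdots a_1u$ with $a_i\in E_i$ and $u\in U$ is independent of the order of the $a_i$.

Choose a point at which our product is non-zero, and let $S_0$ be its stabilizer. The group $\Delta_i=Y_{t_i}/(Y_{t_i}\cap S_0\gamma_{t_i+1})$ is abelian, of order at most $p^{w(\ell+1)}$. Moving $a_i$ to the left end shows that the value of the product at this point depends only on the image of $a_i$ in $\K\Delta_i$.

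Let $\pi$ map $\Delta_i$ onto a non-trivial quotient. For $y\in Y_{t_i}$ put $f_y(g)=\pi(y^g)$, written additively. Then $f_y(xg)-f_y(g)=f_{[y,x]}(g)$. By induction on $j$, if $y\in\gamma_{t_i-j}$ and $f_y\neq0$, then $f_y$ is non-zero on at least $2^{-j}|P|$ elements. Indeed, either $f_y$ is constant, or some $f_{[y,x]}$ is non-zero, and its support is at most twice as large as that of $f_y$.

Now $f_y\neq0$ for some $y\in Z_{t_i}$. So the image of a random conjugate of $Z_{t_i}$ escapes any given proper subgroup of $\Delta_i$ with probability at least $2^{-\ell}$. By Markov's inequality, $D$ random conjugates generate $\Delta_i$ with probability at least $1/2$. We can therefore fix $g_1,\dots,g_D\in P$ such that the images of $Z_{t_i}^{g_1},\dots,Z_{t_i}^{g_D}$ generate $\Delta_i$ for at least $nD$ indices $i$. Call these indices \emph{good}.

As $Z_{t_i}=[Z_{t_i},z]$, the eigenvalues of $\varphi$ on the Frattini quotient of $Z_{t_i}$ are primitive $n$-th roots of unity. So the augmentation ideal of $\K Z_{t_i}$ is generated by $\varphi$-eigenvectors with such eigenvalues. By multilinearity, we may assume that $a_i=b_i^{\,g_{j(i)}}c_i$ for every good $i$, where $b_i$ is such an eigenvector and $c_i\in\K Y_{t_i}$. The $c_i$ can be moved to the right and absorbed in $u$.

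Some set $\mathcal I$ of $n$ good indices has a common value of $j(i)$. After conjugating, $a_i=b_i$ for $i\in\mathcal I$, and the product is still non-zero. By linearity we may take $u$ to be a $\varphi$-eigenvector. As the order of the factors is irrelevant, $(\prod_{i\in\mathcal J}b_i)u\neq0$ for every $\mathcal J\subseteq\mathcal I$.

The subset sums of $n$ units of $\mathbb Z/n\mathbb Z$ cover all residues, since each new unit enlarges the set of sums until it is everything. So one of these non-zero vectors is fixed by $\varphi$, a contradiction.
\end{proof}

\section{Groups with a small centralizer}

\begin{proof}[\textbf{Proof of Theorem \ref{cent}}]
We prove (a) first. Let $g$ have order $n$, a power of the prime $r$. Here \emph{bounded} means bounded in terms of $k$ and $m$. We have $n\leq m$, and the image of $g$ in any quotient of a subgroup containing $g$ has centralizer of order at most $m$.

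By Theorem \ref{known}(c),(d), the solvable radical $R$ has bounded index, and $G$ has a normal subgroup of bounded index and bounded Fitting height. It therefore suffices to prove the following claim: \emph{if $L\leq N$ are normal in $G$, $N/L$ is nilpotent and $d(N)$ is bounded, then $d(L)$ is bounded.}

\step{1} \emph{The claim holds if $V=N/L$ is a chief factor.} We may assume that $d(L)\geq2d(N)^2$. By Lemma \ref{cover}(a), at least half of the cosets in $V$ consist of zeros. So $G$ has an orbit on $V$ of size at least $|V|/2k$.

Let $V_1$ be an irreducible quotient of $V$ for the solvable group $R\langle g\rangle$, and let $X$ be the group induced on $V_1$. Then $|V_1|\geq|V|^{1/|G:R|}$ by Clifford's theorem, and $X$ has an orbit of size at least $|V_1|/c$ with $c$ bounded. Suppose that $|V_1|$ is large, and apply Lemma \ref{dense}. The element $g$ has at least $t/n$ cycles on the coordinates, and each cycle contributes at least $u^{1/n}-1$ fixed points on $B$. Hence
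\[
m\geq|C_{X\cap B}(g)|\geq\frac1c\left(\frac{(u^{1/n}-1)^{1/n}}{3\log_2u}\right)^{t},
\]
which is impossible for large $u$. So $|V|$ is bounded, and so is $d(L)$.

\step{2} \emph{The claim holds if $N/L$ is abelian.} Take a $G$-chief series from $N$ to $L$. Put $A_0=N$, and let $A_{i+1}$ be the first term with $d(A_{i+1})>d(A_i)^2$, as long as there is one. By Step 1, $d(A_{i+1})$ is bounded in terms of $d(A_i)$. By Lemma \ref{cover}(a), $A_i\setminus A_{i+1}$ contains a zero. So the process stops after at most $k$ steps.

\step{3} In general, put $N_j=N^{(j)}L$. By Step 2, $d(N_j)\leq b_j$ for some $b_j\geq2$ depending only on $j$ and on the bounded parameters. By Theorem \ref{known}(b), $N_{j_0}/L$ is an $r'$-group for some bounded $j_0$.

Choose integers $j_0<j_1<\dots<j_{k+m+1}$, each large in terms of the previous one. At most $k$ of the sets $N_{j_i}\setminus N_{j_{i+1}}$ contain a zero. By coprime action, $g$ has non-trivial fixed points on at most $m$ of the groups $N_{j_i}/N_{j_{i+1}}$. Take an index $i$ for which neither happens, and put $A=N_{j_i}$ and $D=N_{j_{i+1}}$.

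By Lemma \ref{cover}(a), $A/D$ has a subgroup $S$ of index $d(D)/d(A)$ such that the conjugates of at most $b_{j_i}$ automorphic images of $S$ cover $A/D$. Let $p$ divide this index, and let $P$ be the Sylow $p$-subgroup of $A/D$. Then $P$ is a union of at most $b_{j_i}$ maximal subgroups, so $p\leq b_{j_i}$. In a characteristic subgroup of $P$, the conjugates of each automorphic image of $S\cap P$ cover the same number of elements. So Proposition \ref{pgroups} applies to $P$ and $S\cap P$. It follows that $d(D)/d(A)$ is bounded in terms of $n$ and $b_{j_i}$.

Since $j_{i+1}$ is large, $d(N_{j+1})=d(N_j)$ for some $j<j_{i+1}$. By Lemma \ref{cover}(b), $d(L)=d(N_j)$, which is bounded. This proves (a).

For (b), let $\chi$ be induced from $H$. The elements lying in no conjugate of $H$ are zeros of $\chi$, and they form a union of cosets of the core of $H$. By Landau's lemma they have bounded centralizers. By Theorem \ref{known}(e), one of them has prime power order, so (a) applies.
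\end{proof}

\section{Solvable groups with a character vanishing on few classes}

Throughout this section $G$ is solvable, \eqref{star} holds with $k$ fixed, and $\chi(1)$ is sufficiently large. \emph{Bounded} means bounded in terms of $k$, and \emph{large} means tending to infinity with $\chi(1)$.

Let $M$ be minimal among the normal subgroups with $d(M)=1$. Let $V=M/L$ be a chief factor of $G$, of order $q=p^f$. Put $C=C_G(V)$ and $X=G/C$.

\subsection{The top chief factor}

\begin{lemma}\label{top}
The following statements hold:
\begin{itemize}
\item[(a)] $q$ is large, $X\leq\GaL_1(q)$, and $A=X\cap\F_q^\times$ has order at least $(q-1)/kf$;
\item[(b)] $|G:M|/q$ is bounded, and each coset of $L$ in $M\setminus L$ is a union of boundedly many classes of $M$;
\item[(c)] every normal subgroup of $G$ properly contained in $M$ lies in $L$, and $L=M'$.
\end{itemize}
\end{lemma}
\begin{proof}
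The $\lambda\in\Irr(V)$ with $\lambda\chi_M=\chi_M$ form a $G$-invariant subgroup. It is non-trivial by Lemma \ref{cover}(b), so it is all of $\Irr(V)$. Thus $\chi$ vanishes on $M\setminus L$, and $X$ has at most $k$ orbits on non-zero vectors. If $g$ fixes a non-zero vector, then $gM$ contains a zero by Lemma \ref{coset}. So at most $k$ classes of $X$ fix a non-zero vector.

For $g\in C$, Lemma \ref{coset} shows that exactly one coset of $L$ in $gM$ contains a non-zero of $\chi$. Hence the other cosets of $L$ in $C$ correspond, $G$-equivariantly, to the elements of $(C/M)\times(V\setminus0)$. There are at most $k$ orbits on this set, so
\begin{equation}\label{kernel}
\text{$C/M$ has at most $k|X|/(q-1)$ conjugacy classes.}
\end{equation}
If $q$ were bounded, then $|G:L|$ would be bounded. A $p$-element of $M\setminus L$ would then have bounded centralizer by Landau's lemma, contrary to Theorem \ref{cent}(a). So $q$ is large.

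Apply Lemma \ref{dense} to $X$. Counting non-zero coordinates gives $t\leq k$. If $t\geq2$, the elements of $X\cap B$ with first coordinate $1$ lie in at least $(u-1)^{t-1}/(2k(3\log_2u)^{2t})$ classes of $X$. They all fix non-zero vectors, which is impossible. So $t=1$, and (a) follows.

The stabilizer in $X$ of a non-zero vector embeds in the abelian group $X/A$. Its elements are thus pairwise non-conjugate, and it has order at most $k$. Hence $|X|\leq k(q-1)$, and $|C:M|$ is bounded by \eqref{kernel}. So $M$ has bounded index in the stabilizer in $G$ of any non-zero vector, and (b) follows.

Suppose that $M/L_1$ is a chief factor with $L_1\neq L$. Then $|M:L_1|$ is large by (a), and each coset of $L$ in $M$ contains at least that many classes of $M$, contrary to (b). This proves the first part of (c). Consequently $M/M'$ is a $p$-group, and $|L:M'|$ is bounded by (b).

If $L\neq M'$, then $p$ is bounded and $f$ is large. By Lemma \ref{singer}(a), $A$ has a subgroup of large prime order. As $|C:M|$ is bounded, it lifts to a normal subgroup $T$ of $G/M$ of the same order. Then $T$ centralizes $L/M'$ and is fixed-point-free on $V$. So $[M/M',T]$ is a $G$-invariant complement to $L/M'$, which contradicts the first part of (c).
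\end{proof}

\subsection{Non-cyclic chief factors}

By Lemma \ref{top}, $M$ is close to being a Camina group. The next result is analogous to the theorem of Dark and Scoppola \cite{DS96} on such groups.

\begin{proposition}\label{noncyclic}
If $f\geq2$, then $M$ is a $p$-group of bounded class.
\end{proposition}
\begin{proof}
Let $N=O^p(M)$ and $Q=M/N$, so that $Q/Q'=V$. Write $\gamma_i=\gamma_i(Q)$ and $Q_i=\gamma_i/\gamma_{i+1}$. For $x\in Q\setminus Q'$, the positive integers $|C_Q(y)|/q$, one for each class $y^Q\subseteq xQ'$, have reciprocals summing to $1$. By Lemma \ref{top}(b) and Landau's lemma, there is a bounded $c\geq2$ such that
\begin{equation}\label{small}
|C_Q(x)|\leq cq\qquad(x\in Q\setminus Q').
\end{equation}
The same bound holds in quotients of $Q$. Hence
\begin{equation}\label{order}
\text{if $|Q_i|\geq q$, then every $x\in Q\setminus Q'$ has order at most $c$ modulo $\gamma_i$.}
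\end{equation}

Each $Q_{i+1}$ is a quotient of $V\otimes Q_i$, so these groups are $\F_pX$-modules. Take the element given by Lemma \ref{singer}(a), and let $a$ be a power of it of prime order. If $a$ acts non-trivially on $Q_i$, then $|Q_i|\geq q$. Since $a$ is fixed-point-free on $V$, it does not centralize two consecutive non-trivial factors $Q_i$, $Q_{i+1}$.

If $N\neq1$, let $W=N/N_1$ be a chief factor of $G$, of characteristic $r\neq p$. Then $M/N_1=W\rtimes Q$, and $C_W(Q)=0$ since $M'=L$. By Lemma \ref{top}(b),
\begin{equation}\label{orbits}
\text{$C_Q(x)$ has boundedly many orbits on $C_W(x)$ for $x\in Q\setminus Q'$.}
\end{equation}

\smallskip\noindent\emph{Case 1: $p>c$.} By \eqref{order}, $|Q_i|<q$ for $i\geq2$. So $a$ centralizes $Q_2$, and $Q_3=0$. The $p$-th power map induces an $X$-homomorphism $V\to Q_2$, which must be zero. Thus $Q$ has class at most $2$ and exponent $p$, and $|C_Q(x)|=q$ for $x\notin Q'$.

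Suppose that $N\neq1$. If $Q'$ centralizes $W$, then at least $|A|$ characters of $V$ occur in $W\otimes\overline\F_r$. Each is trivial on a proportion at least $1/(p+1)$ of the non-zero elements of $V$. So $\dim C_W(x)\geq|A|/2p$ for some $x\in Q\setminus Q'$.

Otherwise $C_W(Q')=0$. The non-linear irreducible characters of $Q$ vanish off $Q'$ and have degree $\sqrt q$. By Lemma \ref{singer}(b), at least $|A|/(2\sqrt q)$ characters of $Q'$ occur in $W\otimes\overline\F_r$. So $\dim C_W(x)=(\dim W)/p\geq|A|/2p$ again. As $p\leq\sqrt q$, the ratio $|C_W(x)|/q$ is large in both cases, contrary to \eqref{orbits}.

\smallskip\noindent\emph{Case 2: $p\leq c$.} Now $f$ is large. Choose a bounded $e$ with $p^e>c$, and put $i=4ep^e+2$. Suppose that $Q$ has class at least $2i$. One of $Q_{2i-1}$, $Q_{2i}$ has order at least $q$. By \eqref{order}, $x^{p^e}\in\gamma_{2i-1}$ for all $x\in Q\setminus Q'$. Applying this to $x$ and to $xy$ with $y\in\gamma_i$, we see that
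\[
n_x=1+x+\dots+x^{p^e-1}
\]
annihilates the abelian group $B=\gamma_i/\gamma_{2i-1}$.

Take $x_1,\dots,x_i$ independent modulo $Q'$. For $T\subseteq\{1,\dots,i\}$, let $x_T$ be the ordered product of the $x_j$ with $j\in T$. The sum $\sum_T(-1)^{|T|}n_{x_T}$ lies in the $i$-th power of the augmentation ideal of $\mathbb ZQ$, so it annihilates $B$. Hence so does the term $n_1=p^e$ belonging to $T=\emptyset$.

Since $|B|\geq q^{(i-2)/2}$, the group $\Omega_1(B)$ has dimension at least $f(i-2)/2e=2fp^e$. An element $x\in Q\setminus Q'$ has Jordan blocks of size at most $p^e$ on it, so it has at least $q^2$ fixed points. This contradicts \eqref{small}. Thus $Q$ has bounded class, and hence bounded exponent.

Suppose that $N\neq1$. By Lemma \ref{top}(c), the image of $Q$ in $\GL(W)$ has order at least $q$. It is monomial over $\overline\F_r$ and has bounded exponent, so $\dim W$ is large. Apply Lemma \ref{fixed} to $W\otimes\overline\F_r$, then to the resulting subgroup acting on a complement of the fixed line, and so on. Since $f$ is large, we obtain $x\in Q\setminus Q'$ with $\dim C_W(x)$ large.

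A primitive linear $p$-group has no non-cyclic abelian normal subgroup, so it has a cyclic subgroup of index at most $2$ \cite[III.7.6]{Hup67}. As $Q$ has bounded exponent, $C_W(x)$ is therefore a direct sum of subspaces of bounded dimension permuted by $C_Q(x)$. The number of non-zero coordinates is constant on orbits and takes a large number of values. This contradicts \eqref{orbits}.
\end{proof}

\subsection{Chief factors of prime order}

\begin{proposition}\label{cyclic}
If $f=1$, then $\chi(1)=p$.
\end{proposition}
\begin{proof}
Here $X=A$ has order at least $(p-1)/k$. As in \eqref{small}, $|C_M(x)|/p=|C_L(x)|$ is bounded for $x\in M\setminus L$. Taking $x$ to be a $p$-element, we see that $p\nmid|L|$. Fix $v\in M$ of order $p$.

By Lemma \ref{cover}(a), $\chi_L$ has $p$ components, permuted regularly by $v$. Index them by $\F_p$ so that $v$ adds $1$. The stabilizer $G_0$ of $0$ acts on $\F_p$ as the group of multiplications $X$. We have $\chi=\eta^G$ for a character $\eta$ of $G_0$ such that $\eta_L$ is the component with index $0$.

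Suppose that $\chi(1)>p$. Choose a chief factor $W=L_1/L_2$ of $G$ with $L_1\leq L$ and $d(L_1)=p<d(L_2)$. By Lemma \ref{cover}(b), the group $\{\lambda\in\Irr(W):\lambda\eta_{L_1}=\eta_{L_1}\}$ is non-trivial. Let $T_0$ be an irreducible $G_0$-submodule of it, and put $T_i=T_0^{v^i}$ for $i\in\F_p$. Then
\begin{equation}\label{nowhere}
\text{$\chi$ vanishes on each coset in $W$ that is annihilated by no $T_i$.}
\end{equation}

Let $h\in G_0$ fix some $1\neq\lambda\in T_0$ and have non-trivial image in $X$. Then $h$ fixes only $0\in\F_p$, so $\chi=\eta$ on $hL_1$. This coset contains a zero by Lemma \ref{coset}. As $X$ is abelian, such elements $h$ have at most $k$ images in $X$. Hence $|T_0|\geq|X|/(k+1)$, and $\mu=p/|T_0|$ is bounded.

In particular $|W|$ is large. Since $|C_W(v)|$ is bounded, $v$ acts non-trivially on $W$. By the Frattini argument its eigenvalues are permuted by $X$, so
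\begin{equation}\label{dim}
\dim W\geq(p-1)/k.
\end{equation}

We claim that the cosets in \eqref{nowhere} form a proportion of $W$ that is bounded away from zero. This is clear if $\mu\leq1/2$, so assume that $\delta=\dim T_0$ is at most $\log_2(2p)$. We first show that, for fixed $s$, any $s$ of the subspaces $T_i$ are independent. The sampling argument is that of Katz and Trevisan \cite{KT00}.

If not, then $Y=T_0\cap\sum_{i\in\Sigma}T_i\neq0$ for some $\Sigma\subseteq\F_p^\times$ with $|\Sigma|<s$. Some $\delta$ of the $G_0$-translates of $Y$ span $T_0$. So, for any proper subspace $U$ of $T_0$, at least $|G_0|/\delta$ elements $h\in G_0$ satisfy $Y^h\not\leq U$. Hence, for at least $|X|/\delta$ elements $a\in X$, the space $T_0\cap\sum_{i\in a\Sigma}T_i$ is not contained in $U$. At least $|X|/(\delta s^2)$ of these sets $a\Sigma$ are pairwise disjoint. The same holds at every $j\in\F_p$, with the sets $j+a\Sigma$.

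Let $E\leq\Irr(W)$ be a subspace, and choose $\mathcal R\subseteq\F_p$ by including each element independently with probability $p^{-1/s}$. If $T_j\not\leq E$, then adding the $T_i$ with $i\in\mathcal R$ to $E$ enlarges $E\cap T_j$, except with probability at most
\[
(1-p^{-1+1/s})^{|X|/(\delta s^2)}=o(1/p).
\]
So some $\mathcal R$ of size at most $2p^{1-1/s}$ works for all such $j$. Starting from $E=0$, after $\delta$ rounds $E$ contains every $T_j$, and so $E=\Irr(W)$. Thus $\dim W\leq2\delta^2p^{1-1/s}$, contrary to \eqref{dim}.

The events that $T_i$ annihilates a random element of $W$ are therefore $s$-wise independent. For odd $s$, the Bonferroni inequalities show that none of them occurs with probability at least
\[
\sum_{j=0}^s(-1)^j\binom pj|T_0|^{-j}=\sum_{j=0}^s\frac{(-\mu)^j}{j!}+o(1).
\]
For a suitable bounded $s$, this exceeds $\exp(-\mu)/2$. This proves the claim.

Hence $G$ has an orbit on $W$ of size at least $|W|/c$, with $c$ bounded. By Lemma \ref{dense}, $W=\F_u^{\,t}$ with $u$ large, and $G$ acts as a subgroup of $\GaL_1(u)\wr\mathrm S_t$. If $v$ moved a coordinate, then $|C_W(v)|\geq u$. So $v$, and hence its normal closure $M$, fixes every coordinate. The image of $M$ modulo $B=(\F_u^\times)^t$ is abelian, so it is trivial or equal to $V$.

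If it is trivial, then $L=M'$ centralizes $W$. The orbits of $G$ on $W$ then have size at most $|G:L|=O(p^2)$, contrary to \eqref{dim}.

Otherwise $v$ induces a field automorphism of order $p$ on some coordinate, and hence on all of them, since $G$ normalizes $V$ and permutes the coordinates transitively. By Hilbert's Theorem 90, $v$ has a non-zero fixed vector in each coordinate, so $t$ is bounded. The subgroup of $G$ fixing all coordinates has bounded index, and it centralizes $V$ because $\GaL_1(u)^t/B$ is abelian. This is impossible, as $|X|$ is large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{perm}}]
We may assume that $\chi(1)$ is large. If $f=1$, then $\chi(1)=p$ by Proposition \ref{cyclic}, and $G$ induces the Frobenius group $V\rtimes X$ on the components of $\chi_L$. If $f\geq2$, then $M$ is a $p$-group by Proposition \ref{noncyclic}. Since $d(M)=1$, the degree $\chi(1)$ is a power of $p$. This proves Theorem \ref{perm}.

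It remains to exclude $f\geq2$ when $\chi$ is irreducible. In that case $M/(M\cap\ker\chi)$ is non-trivial, of bounded class $c$. The last non-trivial term of its lower central series acts by scalars, because $\chi_M$ is irreducible. This term is therefore centralized by $G$, and it is a quotient of $V^{\otimes c}$. Lemma \ref{singer}(b) gives $|A|\leq cq^{1-1/c}$, contrary to Lemma \ref{top}(a).
\end{proof}

\end{document}
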